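# The least dimension of highly symmetric algebraic varieties and compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. R. Szabó constructed, for each $r$, a variety and a compact manifold on which all finite nilpotent groups of class at most $2$ and rank at most $r$ act faithfully. His bounds on their dimensions are respectively quadratic and superexponential in $r$. We prove that in characteristic $0$ the least dimension of such a variety is exactly $2r-1$ for $r\ge3$. In positive characteristic, dimension $\lceil 3r/2\rceil$ suffices for the groups of order prime to the characteristic. We also show that all these groups act freely and smoothly on one product of spheres of dimension at most $2r(r+5)$, and that free actions require dimension at least $r^2/4+r$.

## 1. Introduction

**Definition 1.1.** A finite group has *rank at most $r$* if each of its subgroups has a generating set with at most $r$ elements. We write $\mathcal N_r$ for the family of finite nilpotent groups of class at most $2$ and rank at most $r$.

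**Definition 1.2.** A variety $X$ over an algebraically closed field $k$ is *$r$-universal* if $\operatorname{Bir}(X)$ contains a copy of every $G\in\mathcal N_r$ whose order is not divisible by $\operatorname{char}k$.

### 1.1. Algebraic varieties and Theorem 1.4

In characteristic $0$, the finite subgroups of a given $\operatorname{Bir}(X)$ have bounded rank [PS14] and are nilpotent of class at most $2$ up to bounded index [Gul20]. Szabó proved the converse.

**Theorem 1.3** ([Sza23, §1.1]). *For every $r$ and $k$ there is an $r$-universal variety of dimension $r\lfloor r/2\rfloor+r$.*

The family of groups is therefore optimal, and what remains to be improved is the dimension. Our first main result determines it in characteristic $0$.

**Theorem 1.4** (Main statement for varieties). *Let $r\ge3$, and let $E$ be an elliptic curve over an algebraically closed field $k$.*

1. *The variety $E^{r-1}\times\mathbb P^r$ is $r$-universal.*
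2. *If $\operatorname{char}k=0$, then every $r$-universal variety has dimension at least $2r-1$. More precisely, its maximal rationally connected fibration has base of dimension at least $r-1$ and general fibre of dimension at least $r$.*
3. *If $\operatorname{char}k>0$ and $E$ is supersingular, then $E^{\lceil r/2\rceil}\times\mathbb P^r$ is $r$-universal.*

*Remark 1.5* (Sharpness). For $r=1$ and $r=2$, the optimal varieties in characteristic $0$ include $\mathbb P^1$ and $E\times\mathbb P^1$ respectively; see Remark 3.8. Part (3) shows that part (2) fails in positive characteristic for all $r\ge4$. We do not prove that (3) is optimal.

In [Sza23, §1.1] it is asked which products of an abelian variety and a rational variety are $r$-universal. In characteristic $0$, Theorem 1.4 gives the least possible dimension of each factor.

*Remark 1.6* (Earlier work). Zarhin [Zar14] was the first to make Heisenberg groups act birationally by means of Mumford's theta groups, and both [Sza23] and our construction use his idea. The maximal rationally connected fibration was applied to finite subgroups by Prokhorov and Shramov [PS14] and by Guld [Gul20]. Xu [Xu18] used it to bound the rank of $p$-subgroups for large $p$. Our lower bound follows this framework and adds a Hodge-theoretic restriction on commutators.

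### 1.2. Compact manifolds and Theorem 1.8

For compact manifolds, finite transformation groups are nilpotent up to bounded index [CPS22]. The existence result is again due to Szabó.

**Theorem 1.7** ([Sza23, §1.2]). *Every $G\in\mathcal N_r$ acts smoothly and faithfully on $\mathbb T^{2r\lfloor r/2\rfloor}\times(S^{2t-1})^r$, where $t=2^{r+3}(\lfloor r/2\rfloor+1)!$.*

Our second main result replaces this dimension by a quadratic one.

**Theorem 1.8** (Main statement for manifolds). *Let $r\ge2$, and let $u$ be the even integer with $r+2\le 2u\le r+5$.*

1. *Every $G\in\mathcal N_r$ acts smoothly and freely on*
$$M_r=\mathbb T^r\times(S^{2u-1})^r\times S^{2ur},$$
*which has dimension $4ur\le 2r(r+5)$.*
2. *If every $G\in\mathcal N_r$ acts freely on a non-empty compact topological manifold $M$, then $\dim M\ge r^2/4+r$.*

*Remark 1.9* (Sharpness). For free actions, the least dimension thus has order exactly $r^2$. Freeness is used in the proof of (2), and we leave open whether faithful actions with non-trivial stabilisers can achieve a smaller order.

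*Remark 1.10* (Earlier work). Actions of Heisenberg groups on bundles over tori go back to Csikós, Pyber and Szabó [CPS14]. They were extended by Mundet i Riera [MiR17] and by Szabó [Sza19, Sza23]. The latter papers trivialise an equivariant vector bundle, which in [Sza23] leads to a Waring-type problem and to the factorial above. We only trivialise a sphere bundle up to fibre homotopy, and then use Mazur's thickening argument [Maz61]. Our lower bound builds on Carlsson's method [Car83]. Rational homotopy methods were applied to free actions for large primes by Hanke [Han09].

### 1.3. Structure of the paper and overview of ideas

Section 2 contains the group theory. It reduces the construction of an action of $G$ to realising the commutator forms of $G$ by line bundles, and it supplies test groups for the lower bounds. Sections 3 and 4 prove Theorems 1.4 and 1.8, and are independent of each other.

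In Section 3 we embed $G/G'$ in $E^{r-1}$ so that *all* alternating forms on it come from line bundles. For the converse, we show that the commutator forms of a $p$-group, with $p$ large, always come from line bundles on an abelian variety. The Chern classes of these bundles have a large common isotropic subspace, which forces commuting pairs of elements.

In Section 4 we replace the abelian variety by a torus and the line bundles by sphere bundles. For the converse, we show that each independent commutator form of a suitable group costs a number of dimensions proportional to $r$.

### 1.4. Notation

We write $G'$ for the commutator subgroup of $G$, $\bar g$ for the image of $g$ in $G/G'$, and $d(G)$ for the least number of generators. The $r$-torus is $\mathbb T^r=\mathbb R^r/\mathbb Z^r$. The $n$-torsion subgroup of an abelian variety $A$ is $A[n]$. Varieties are irreducible.

## 2. Group theory

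> We map groups of class at most $2$ to central extensions with a prescribed commutator form. We then construct the groups used in both lower bounds.

Let $G$ have class at most $2$, and put $V=G/G'$. A homomorphism $\chi$ from $G'$ to an abelian group $D$ defines an alternating form $e_\chi(\bar g,\bar h)=\chi([g,h])$ on $V$.

**Lemma 2.1.** *Let $1\to D\to\Theta\to V\to1$ be a central extension with commutator form $e_\chi$, where $D$ is divisible. Then there is a homomorphism $G\to\Theta$ that induces the identity on $V$ and restricts to $\chi$ on $G'$.*

*Proof.* The subgroup $\Delta=\{(c,\chi(c)):c\in G'\}$ of $G\times_V\Theta$ is central and contains all commutators. The quotient by $\Delta$ is therefore abelian. It contains $D=1\times D$, so by divisibility it has a retraction $\rho$ onto $D$.

Send $g$ to $\theta\,\rho(g,\theta)^{-1}$, where $\theta\in\Theta$ is any element over $\bar g$. This is independent of $\theta$, is multiplicative, and sends $c\in G'$ to $\chi(c)$. ∎

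**Definition 2.2.** Let $p$ be an odd prime and let $\beta\colon\mathbb F_p^r\times\mathbb F_p^r\to\mathbb F_p^r$ be alternating and bilinear. The group $G_\beta$ is the set $(\mathbb Z/p^2)^r$ with the product
$$x*y=x+y+p\cdot\tfrac12\beta(x\bmod p,\ y\bmod p).$$

In $G_\beta$ we have $x^p=px$ and $[x,y]=p\,\beta(x,y)$. The subgroup $N=pG_\beta\cong\mathbb F_p^r$ is central.

**Lemma 2.3.** $G_\beta\in\mathcal N_r$.

*Proof.* Let $H\le G_\beta$. The map $x\mapsto x^p$ is a homomorphism from $H$ to its Frattini subgroup $\Phi(H)$, with kernel $H\cap N$. Hence $p^{d(H)}=|H:\Phi(H)|\le|H\cap N|\le p^r$. ∎

**Definition 2.4.** Let $d\ge2$. A $p$-group $G$ of class $2$ is *anisotropic of type $(d,m)$* if $G/G'\cong\mathbb F_p^d$, $G'\cong\mathbb F_p^m$, and $g,h$ commute only when $\bar g,\bar h$ are linearly dependent. The centre of such a group is $G'$.

The map in the next lemma is familiar from Higman's Suzuki groups [Hig63]. Common isotropic subspaces of alternating forms were studied in [BGH87].

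**Lemma 2.5.** *For $r\ge3$ and every odd prime $p$, the family $\mathcal N_r$ contains an anisotropic $p$-group of type $(r,r)$.*

*Proof.* Identify $\mathbb F_p^r$ with $\mathbb F_{p^r}$ and take $G_\beta$ with $\beta(x,y)=xy^p-x^py$. If $x\ne0$ and $\beta(x,y)=0$, then $y/x\in\mathbb F_p$.

It remains to show that the values of $\beta$ span $\mathbb F_{p^r}$. Otherwise there is $a\neq0$ such that, for all $x$ and $y$,
$$0=\operatorname{Tr}(a\beta(x,y))=\operatorname{Tr}\big(x^p(a^py^{p^2}-ay)\big).$$
Then the polynomial $a^py^{p^2}-ay$ of degree $p^2$ has $p^r$ roots, which is impossible. ∎

## 3. Algebraic varieties and Theorem 1.4

> Sections 3.1 and 3.2 construct the actions. Sections 3.3 and 3.4 prove the lower bound.

### 3.1. Theta groups and Riemann forms

> We recall the facts needed from [Mum70, §§20, 23, 24].

Let $L$ be a line bundle on an abelian variety $A$. Its theta group $\mathcal G(L)$ consists of the fibrewise linear automorphisms of the total space that cover translations. It is a central extension of $K(L)=\ker(\phi_L\colon A\to A^\vee)$ by $k^\times$. We denote its commutator form by $e^L$. Ampleness is not assumed.

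Below, $n$ runs over the positive integers not divisible by $\operatorname{char}k$. Put $R=\varprojlim\mathbb Z/n$ and $T(A)=\varprojlim A[n]$. Write $\lambda/n$ for the component of $\lambda\in T(A)$ in $A[n]$, and fix compatible primitive roots of unity $\zeta_n$.

The Weil pairings of $\lambda/n$ with $\phi_L(\lambda'/n)$ define the alternating *Riemann form* $\psi_L\colon T(A)\times T(A)\to R$. It is additive in $L$ and compatible with pullback by homomorphisms. For $\mathcal O(0)$ on an elliptic curve it is unimodular. With a suitable choice of sign,
$$\lambda/a\in K(L)\iff\psi_L(\lambda,T(A))\subseteq aR,\tag{3.1}$$
$$e^L(\lambda/a,\lambda'/b)=\zeta_{ab}^{\,\psi_L(\lambda,\lambda')}\qquad\text{if }\lambda/a,\ \lambda'/b\in K(L).\tag{3.2}$$
Here (3.1) expresses the non-degeneracy of the Weil pairing $\bar e_a$. Formula (3.2) follows from the identities $e^L(x,ay)=e^{L^a}(x,y)=\bar e_a(x,\phi_L(y))$, valid for $x\in K(L)\cap A[a]$ and $ay\in K(L)$.

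Over $\mathbb C$, with $\zeta_n=e^{2\pi i/n}$, we have $T(A)=H_1(A,\mathbb Z)\otimes R$ and $\psi_L=\pm c_1(L)$.

### 3.2. Realising all alternating forms on one abelian variety

> A single embedding of $G/G'$ serves all characters of $G'$ at once.

**Lemma 3.1.** *Let $V$ be a finite abelian group with $d(V)\le d$, where $d\ge2$, and with order not divisible by $\operatorname{char}k$. Let $A=E^{d-1}$, or let $A=E^{\lceil d/2\rceil}$ with $E$ supersingular. Then $V$ has an embedding in $A$ such that every alternating form $e\colon V\times V\to k^\times$ equals $e^L|_V$ for some $L$ with $V\subseteq K(L)$.*

*Proof.* Write $V=\bigoplus_{i=1}^d\langle v_i\rangle$, where $v_i$ has order $n_i$ and $n_1\mid n_2\mid\dots\mid n_d$. We allow $n_i=1$. For $i<j$ write $e(v_i,v_j)=\zeta_{n_i}^{b_{ij}}$ with $b_{ij}\in\mathbb Z$.

We shall choose part of a basis $\lambda_1,\dots,\lambda_d$ of $T(A)$, independently of $e$, and embed $V$ by $v_i\mapsto\lambda_i/n_i$. By (3.1) and (3.2), it is enough to find $L$ with
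$$\psi_L(\lambda_i,T(A))\subseteq n_iR,\qquad\psi_L(\lambda_i,\lambda_j)\equiv n_jb_{ij}\pmod{n_in_j}\quad(i<j).\tag{3.3}$$
Let $\langle\,,\rangle$ be the Riemann form of $\mathcal O(0)$ on $E$.

*Case $A=E^{d-1}$.* Choose a basis $P,Q$ of $T(E)$ with $\langle P,Q\rangle=1$. Let $P_a,Q_a$ be its copy in the $a$-th factor.

For every symmetric integer matrix $(S_{ac})$ of size $d-1$ there is a line bundle $L$ with
$$\psi_L(P_a,Q_c)=S_{ac},\qquad\psi_L(P_a,P_c)=\psi_L(Q_a,Q_c)=0.$$
Indeed, the pullbacks of $\mathcal O(0)$ under $x\mapsto x_a$ and $x\mapsto x_a+x_c$ give matrices that generate all symmetric ones.

Put $\lambda_i=P_i+Q_{i-1}$, with $P_d=Q_0=0$. These vectors are part of a basis. Setting $S_{ac}=0$ when an index is $0$ or $d$, we get
$$\psi_L(\lambda_i,\lambda_j)=S_{i,j-1}-S_{i-1,j}.$$
For $1\le a\le c\le d-1$ define
$$S_{ac}=S_{ca}=\sum_{t\ge0}n_{c+1+t}\,b_{a-t,\,c+1+t},$$
where the sum is restricted to $a-t\ge1$ and $c+1+t\le d$. Telescoping gives $\psi_L(\lambda_i,\lambda_j)=n_jb_{ij}$ for $i<j$.

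Moreover, $S_{ac}$ is divisible by $n_{c+1}$, hence by each of $n_a,n_{a+1},n_c,n_{c+1}$. So $n_i$ divides every entry in rows $i$ and $i-1$ of $S$. This is the first condition in (3.3).

*Supersingular case.* The map $\operatorname{End}(E)/n\to\operatorname{End}(E[n])$ is injective. Both groups have order $n^4$, so it is bijective.

For $a\ne c$ and $\alpha\in\operatorname{End}(E)$, pull back $\mathcal O(0)$ under $x\mapsto x_a$, under $x\mapsto x_c$ and under $x\mapsto x_a+\alpha x_c$. This shows that the forms
$$\langle x_a,x_a'\rangle\quad\text{and}\quad\langle x_a,\alpha x_c'\rangle+\langle\alpha x_c,x_a'\rangle$$
are Riemann forms. Hence every alternating form on $T(A)$ is congruent modulo $n_d^2$ to a Riemann form.

Let $\lambda_1,\dots,\lambda_d$ be the first $d$ vectors of any basis. Take the form with values $n_jb_{ij}$ on $(\lambda_i,\lambda_j)$ for $i<j$, and with the remaining basis vector, if there is one, in its radical. Any Riemann form congruent to it modulo $n_d^2$ satisfies (3.3). ∎

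**Proposition 3.2.** *Let $G$ be finite of class at most $2$, with $d(G)\le d$, $d(G')\le m$, and order not divisible by $\operatorname{char}k$. For either choice of $A$ in Lemma 3.1, $G$ embeds in $\operatorname{Bir}(A\times\mathbb P^m)$.*

*Proof.* Embed $V=G/G'$ in $A$ by Lemma 3.1. Choose characters $\chi_1,\dots,\chi_m\colon G'\to k^\times$ with trivial common kernel, and line bundles $L_i$ with $e^{L_i}|_V=e_{\chi_i}$.

Apply Lemma 2.1 to the preimage of $V$ in $\mathcal G(L_i)$. It makes $G$ act on $L_i$, covering the translations by $V$, with $G'$ acting by $\chi_i$. The resulting action on the total space of $L_1\oplus\dots\oplus L_m$ is faithful. This total space is birational to $A\times\mathbb P^m$. ∎

### 3.3. Line bundles detecting central elements

> We work over $\mathbb C$. A congruence argument, in the spirit of Haution's fixed point theorem [Hau19], produces equivariant line bundles on the base of a rationally connected fibration.

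**Lemma 3.3.** *Let a finite group $G$ act on a smooth connected projective variety $Y$, and by translations on an abelian variety $B$. Let $\pi\colon Y\to B$ be an equivariant surjective morphism whose general fibre is rationally connected of dimension $f$. Let $c\in G$ be central of prime order $p>f+1$, acting trivially on $B$ and non-trivially on $Y$. Then $c$ acts non-trivially on some $G$-equivariant line bundle on $B$.*

*Proof.* Suppose not. Let $\mathcal F$ be a $G$-equivariant coherent sheaf on $B$ on which $c$ acts by a scalar $\xi\ne1$. Then $c$ acts on the line bundle $(\Lambda^{\operatorname{rk}\mathcal F}\mathcal F)^{**}$ by $\xi^{\operatorname{rk}\mathcal F}$. Therefore
$$p\mid\operatorname{rk}\mathcal F.\tag{3.4}$$

Let $W$ be the union of one $G$-orbit of components of the smooth fixed locus $Y^c$. Let $F$ be a general fibre, and suppose that $W_F=W\cap F$ is non-empty. By generic smoothness, $W$ meets $F$ transversally.

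The normal bundle of $W$ is a direct sum of $G$-equivariant eigenbundles $N_a$ of $c$, all with eigenvalues different from $1$. Its rank is $f-\dim W_F$, which lies between $1$ and $f$. Choose $N_a\neq0$ and put $\mathcal M=\det N_a$. Since $f<p$, the element $c$ acts on $\mathcal M$ by a non-trivial scalar.

*Claim.* If $\mathcal E$ is a $G$-equivariant vector bundle on $W$ on which $c$ acts by a scalar, then $p\mid\chi(W_F,\mathcal E)$.

We have
$$\chi(W_F,\mathcal E\otimes\mathcal M^j)=\sum_i(-1)^i\operatorname{rk}R^i\pi_*(\mathcal E\otimes\mathcal M^j).$$
By (3.4), this is divisible by $p$ for all $j$ outside one residue class modulo $p$. It is also an integer-valued polynomial in $j$ of degree at most $p-2$. Its reduction is thus a polynomial over $\mathbb F_p$ with $p-1$ roots, and so is zero. Taking $j=0$ proves the claim.

Now $H^i(F,\mathcal O_F)=0$ for $i>0$, because $F$ is rationally connected. The holomorphic Lefschetz formula [AS68] for $c$ acting on $F$ therefore reads
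$$1=\sum_W\int_{W_F}\operatorname{td}(W_F)\prod_j(1-\xi_je^{-x_j})^{-1}.\tag{3.5}$$
Here the $x_j$ are the Chern roots of the $N_a$, and the $\xi_j\ne1$ are the corresponding eigenvalues on the conormal bundle. Expand each factor as
$$(1-\xi e^{-x})^{-1}=\sum_{l\ge0}\frac{(-\xi)^l(1-e^{-x})^l}{(1-\xi)^{l+1}}.$$
A product of more than $\dim W_F$ terms $1-e^{-x_j}$ vanishes. Each surviving denominator thus has at most $f$ factors $1-\xi_j$, and each of these is a unit multiple of $1-\zeta_p$ in $\mathbb Z[\zeta_p]$.

By symmetry in the Chern roots of each $N_a$, it follows that $(1-\zeta_p)^f$ times the product in (3.5) is a $\mathbb Z[\zeta_p]$-combination of Chern characters of tensor products of exterior powers of the $N_a^*$. The claim applies to all these bundles. By Riemann–Roch,
$$(1-\zeta_p)^f\in p\,\mathbb Z[\zeta_p]=(1-\zeta_p)^{p-1}\mathbb Z[\zeta_p].$$
This contradicts $f<p-1$. ∎

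### 3.4. The lower bound

> We reduce to a fibration over a fixed abelian variety. We then choose a prime for which its line bundles have a common Lagrangian subspace.

We use two published results in characteristic $0$.

**Theorem 3.4** ([PS14, Lemma 4.4, Corollary 4.7, §5]). *Every non-uniruled variety is birational to a projective $\mathbb Q$-factorial variety $Z$ whose birational self-maps are all isomorphisms in codimension $1$. Finite subgroups of $\operatorname{Bir}(Z)$ therefore act on the finitely generated group of Weil divisors modulo algebraic equivalence.*

**Theorem 3.5** ([Xu20]). *Let $F$ be rationally connected of dimension $f$, and let $p>f+1$ be prime. Then every finite $p$-subgroup of $\operatorname{Bir}(F)$ is abelian of rank at most $f$.*

**Lemma 3.6.** *Let $B$ be a complex abelian variety of dimension $g$. For infinitely many primes $p$, some $g$-dimensional subspace of $H_1(B,\mathbb Q_p)$ is isotropic for $c_1(L)$ for all line bundles $L$ simultaneously.*

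*Proof.* The common isotropic subspaces of dimension $g$ form a closed subscheme, defined over $\mathbb Q$, of the Grassmannian of $H_1(B,\mathbb Q)$. Every $c_1(L)$ has type $(1,1)$, so either summand of the Hodge decomposition of $H_1(B,\mathbb C)$ is a complex point of this scheme. Hence the scheme has a point over a number field. Any number field embeds in $\mathbb Q_p$ for infinitely many $p$. ∎

**Proposition 3.7.** *Let $\operatorname{char}k=0$. Suppose that for every sufficiently large prime $p$, the group $\operatorname{Bir}(X)$ contains an anisotropic $p$-group of type $(d,m)$. Then the maximal rationally connected fibration of $X$ has base of dimension at least $d-1$ and general fibre of dimension at least $m$.*

*Proof.* The countably many data involved are defined over a countable algebraically closed field, so we may assume $k=\mathbb C$. Let $X\dashrightarrow Z$ be the fibration, with fibres of dimension $f$. It is $\operatorname{Bir}(X)$-equivariant [Kol96, IV.5], and $Z$ is not uniruled [GHS03]. Choose $Z$ as in Theorem 3.4.

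*Step 1: the abelian variety.* Put $B=\operatorname{Aut}^0(Z)$. As $Z$ is not uniruled, $B$ has no non-trivial connected affine subgroup, and so is an abelian variety. A faithful action of an abelian variety has finite stabilisers. Hence $g=\dim B\le\dim Z$.

Fix an ample divisor $D$ on $Z$. If $p$ is large, a finite $p$-subgroup of $\operatorname{Bir}(Z)$ acts trivially on the finitely generated group in Theorem 3.4. Its elements are then isomorphisms in codimension $1$ carrying $D$ to an ample divisor, so they are automorphisms. The automorphisms preserving the numerical class of $D$ form an algebraic group of finite type with identity component $B$. Thus, for large $p$, every finite $p$-subgroup of $\operatorname{Bir}(Z)$ lies in $B$.

Since $B$ does not depend on $p$, we can now fix a large prime $p>f+1$ as in Lemma 3.6. Let $G\subseteq\operatorname{Bir}(X)$ be an anisotropic $p$-group of type $(d,m)$, and let $\tau\colon G\to B$ be the induced homomorphism. Note that $G'\subseteq\ker\tau$.

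*Step 2: the fibre.* By equivariant resolution, we may assume that $X$ is smooth and projective, that $G$ acts regularly, and that the fibration is a morphism $\pi$. Its fibres are connected. The group $G'$ acts faithfully on a general fibre, so Theorem 3.5 gives $f\ge m$.

*Step 3: the line bundles.* For general $z\in Z$ put
$$Y=\{(b,x)\in B\times X:\pi(x)=b\cdot z\}.$$
This is a general fibre of the morphism $(b,x)\mapsto(-b)\cdot\pi(x)$, so it is smooth. It is stable under the diagonal action of $G$, and $G'$ acts on it faithfully. The fibre of $Y\to B$ over $b$ is $\pi^{-1}(b\cdot z)$. Hence $Y$ is connected, and the general fibre of $Y\to B$ is rationally connected of dimension $f$.

By Lemma 3.3, every non-trivial element of $G'$ acts non-trivially on some $G$-equivariant line bundle $L$ on $B$. Each such $L$ gives a homomorphism $G\to\mathcal G(L)$ lifting $\tau$, so that $[x,y]$ acts on $L$ by $e^L(\tau x,\tau y)$. Consequently,
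$$e^L(\tau x,\tau y)=1\text{ for all }G\text{-equivariant }L\quad\Longrightarrow\quad[x,y]=1.\tag{3.6}$$
In particular $\ker\tau$ is central, and therefore equals $G'$. So $V=G/G'$ is a $d$-dimensional subspace of $B[p]$.

*Step 4: the isotropic subspace.* Identify $B[p]$ with $H_1(B,\mathbb Z_p)/p$. Lift a basis of $V$ to $H_1(B,\mathbb Z_p)$, and let $\widetilde V$ be the $\mathbb Z_p$-span of the lifts. Let $U$ be the subspace given by Lemma 3.6.

The intersection $\widetilde V\cap U$ has rank at least $d-g$. It is a direct summand of $\widetilde V$, because the quotient is torsion-free. Its image $V_0\subseteq V$ thus has dimension at least $d-g$.

By (3.2), the form $e^L$ is trivial on $V_0$ for every $G$-equivariant $L$. By (3.6) and anisotropy, $\dim V_0\le1$. Hence $\dim Z\ge g\ge d-1$. ∎

### 3.5. Proof of Theorem 1.4

If $G\in\mathcal N_r$, then $d(G)\le r$ and $d(G')\le r$. Parts (1) and (3) therefore follow from Proposition 3.2 with $d=m=r$. Part (2) follows from Lemma 2.5 and Proposition 3.7. ∎

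*Remark 3.8.* If $G$ has class at most $2$ and $d(G)\le d$, then $d(G')\le\binom d2$. For odd $p$, the free $d$-generator group of class $2$ and exponent $p$ is anisotropic of type $(d,\binom d2)$. So for $d\ge2$, in characteristic $0$, Propositions 3.2 and 3.7 give a second exact result: the least dimension of a variety carrying all finite $d$-generator groups of class at most $2$ is $d-1+\binom d2$. For $d=2$ these test groups have rank $2$, so $E\times\mathbb P^1$ is a $2$-universal variety of least dimension.

## 4. Compact manifolds and Theorem 1.8

> Sections 4.1 and 4.2 construct the free actions. Sections 4.3 and 4.4 prove the lower bound.

### 4.1. Equivariant sphere bundles over a torus

> We choose equivariant line bundles whose Chern classes are divisible by all small primes. Suitable multiples of them are then fibre homotopically trivial.

Let $G\in\mathcal N_r$. Write $V=G/G'=\bigoplus_{a=1}^r\langle v_a\rangle$, with orders $n_1\mid\dots\mid n_r$. Embed $V$ in $\mathbb T^r$ by sending $v_a$ to $1/n_a$ in the $a$-th coordinate. Let $e_1,\dots,e_r$ be the standard basis of $H^1(\mathbb T^r;\mathbb Z)$, and let $q$ be the product of the primes up to $r+1$.

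**Lemma 4.1.** *For every character $\chi\colon G'\to S^1$ there is a smooth $G$-equivariant Hermitian line bundle $L$ on $\mathbb T^r$ on which $G'$ acts by $\chi$, with $c_1(L)$ divisible by $q$.*

*Proof.* For $a<b$ choose integers $c_{ab}$ with
$$e_\chi(v_a,v_b)=\exp(2\pi i\,c_{ab}/n_an_b).$$
The left side has order dividing $n_a$, so $n_b\mid c_{ab}$. In particular, every prime dividing $n_an_b$ divides $c_{ab}$. We may change $c_{ab}$ modulo $n_an_b$, so the Chinese remainder theorem lets us arrange that $q\mid c_{ab}$.

Let $\mathcal H=\mathbb R^r\times S^1$, with product
$$(x,z)(y,z')=\Big(x+y,\ zz'\exp\big(2\pi i\textstyle\sum_{a<b}c_{ab}x_ay_b\big)\Big),$$
and let $\Lambda=\mathbb Z^r\times\{1\}$. Then $\Lambda\backslash\mathcal H\to\mathbb T^r$ is a circle bundle with Chern class $\pm\sum c_{ab}e_ae_b$.

The preimage $\mathcal H_V\subseteq\mathcal H$ of $V$ centralises $\Lambda$, since $n_a$ and $n_b$ divide $c_{ab}$. So $\mathcal H_V/\Lambda$ acts on this bundle by left multiplication. It is a central extension of $V$ by $S^1$ with commutator form $e_\chi$. Apply Lemma 2.1 and take the associated line bundle. ∎

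We use the order of the image of the $J$-homomorphism in the stable stem $\pi^s_{2j-1}$ [Ada66, Qui71]. It is at most $2$ for odd $j$. For even $j$ it is
$$2^{2+\nu_2(j)}\prod_{\ell\text{ odd prime},\ \ell-1\mid j}\ell^{1+\nu_\ell(j)},$$
where $\nu_\ell$ is the $\ell$-adic valuation. For $1\le j\le r/2$, this order divides $2q^j$.

**Lemma 4.2.** *Let $L$ be a complex line bundle on $\mathbb T^r$ with $q\mid c_1(L)$. If $u$ is even and $2u\ge r+2$, then the sphere bundle $S(L^{\oplus u})$ is fibre homotopically trivial.*

*Proof.* For a non-empty set $I\subseteq\{1,\dots,r\}$ of even size, pull back a Bott generator along $\mathbb T^r\to\mathbb T^I\to S^{|I|}$. We obtain a class $\gamma_I\in\widetilde K(\mathbb T^r)$ with $\operatorname{ch}\gamma_I=e_I=\prod_{a\in I}e_a$.

Write $c_1(L)=\sum_{a<b}c_{ab}e_ae_b$. Then
$$\operatorname{ch}L=\prod_{a<b}(1+c_{ab}e_ae_b)=1+\sum_Ia_Ie_I,\qquad\text{with } q^{|I|/2}\mid a_I .$$
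As $K(\mathbb T^r)$ is torsion-free, $[L]-1=\sum a_I\gamma_I$. Each $J(\gamma_I)$ is killed by $2q^{|I|/2}$, and $u$ is even, so $J(u([L]-1))=0$.

The sphere bundle is thus stably fibre homotopically trivial. Its fibre dimension $2u-1$ exceeds the dimension $r$ of the base, so it is in the stable range and is itself fibre homotopically trivial. ∎

### 4.2. Uniformisation by thickening

> We pass from a fixed homotopy type to a fixed smooth manifold by the argument of [Maz61].

**Lemma 4.3.** *Let $Q$ be a closed connected stably parallelisable smooth $n$-manifold, with $n\ge3$ and free abelian fundamental group. Suppose that a finite group $G$ acts smoothly and freely on a closed $n$-manifold $P$ homotopy equivalent to $Q$. Then $G$ acts smoothly and freely on $Q\times S^n$.*

*Proof.* Embed $P/G$ in $\mathbb R^{2n+1}$, and let $W$ be the pullback to $P$ of its normal disc bundle. Then $W$ is parallelisable and $G$ acts freely on it.

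By general position, a homotopy equivalence $Q\to W$ is homotopic to an embedding in the interior. Its normal bundle is stably trivial of rank $n+1$, hence trivial. Remove the interior of a tubular neighbourhood $Q\times D^{n+1}$. What remains is a cobordism $C$ from $Q\times S^n$ to $\partial W$.

The codimension is at least $3$, so $C$ and both its ends have fundamental group $\pi=\pi_1(Q)$. Excision gives
$$H_*(C,Q\times S^n;\mathbb Z\pi)=H_*(W,Q;\mathbb Z\pi)=0,$$
and duality gives the same vanishing for the other end. So $C$ is an $h$-cobordism of dimension at least $7$.

The Whitehead group of a free abelian group vanishes [BHS64]. By the $s$-cobordism theorem, $\partial W$ is diffeomorphic to $Q\times S^n$. ∎

### 4.3. A cochain model for large primes

> We choose test groups whose commutator forms satisfy no polynomial relation of low degree, and compute a model for the cochains of a related group.

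Let $r=2s+m-1$, with $s,m\ge1$. Rename the basis of $H^1(\mathbb T^r;\mathbb Z)$ as $x_1,\dots,x_s,y_1,\dots,y_{s+m-1}$, and put
$$\omega_i=\sum_{t=1}^sx_t\,y_{t+i-1}\qquad(1\le i\le m).$$

**Lemma 4.4.** *Let $\kappa$ be a field of characteristic $0$. If $f\in\kappa[w_1,\dots,w_m]$ is non-zero and homogeneous of degree $j\le s$, then $f(\omega_1,\dots,\omega_m)\ne0$ in the exterior algebra $\Lambda_\kappa(x,y)$.*

*Proof.* For $a_1\le\dots\le a_j$, the coefficient of $x_1\cdots x_j$ in $\omega_{a_1}\cdots\omega_{a_j}$ is
$$\pm\sum_{\sigma\in S_j}y_{a_{\sigma(1)}}\,y_{a_{\sigma(2)}+1}\cdots y_{a_{\sigma(j)}+j-1}.$$
Give $y_l$ the weight $l^2$. By the rearrangement inequality, the terms of largest weight are exactly those in which $a_{\sigma(t)}$ is non-decreasing. They add up to a non-zero multiple of $y_{a_1}y_{a_2+1}\cdots y_{a_j+j-1}$.

These leading monomials are non-zero, and they are distinct for distinct sequences $(a_t)$. The products $\omega_{a_1}\cdots\omega_{a_j}$ are therefore linearly independent. ∎

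For an odd prime $p$, let $G_p=G_\beta$ with $\beta=(\omega_1,\dots,\omega_m,0,\dots,0)\bmod p$. Then $G_p\in\mathcal N_r$ and $G_p'\cong\mathbb F_p^m$. The standard generators give a surjection $\mathbb Z^r\to G_p/G_p'$. Put
$$\Gamma_p=G_p\times_{G_p/G_p'}\mathbb Z^r .$$
This is the central extension of $\mathbb Z^r$ by $\mathbb F_p^m$ with commutator $(\omega_i\bmod p)_i$.

Fix a non-principal ultrafilter $\mathcal U$ on an infinite set of odd primes, and let $\mathcal R=\prod_{\mathcal U}\mathbb Z_p$ be the ultraproduct. This is a domain containing $\mathbb Q$. Let $\varpi\in\mathcal R$ be the class of the sequence $(p)_p$. Then $\kappa=\mathcal R/\varpi$ is a field of characteristic $0$. Ultraproducts of complexes are taken degree by degree, and they commute with cohomology.

Define a graded-commutative dg algebra by
$$\mathcal A=\Lambda_{\mathcal R}(x,y)\otimes\mathcal R[w_1,\dots,w_m]\otimes\Lambda_{\mathcal R}(z_1,\dots,z_m),\qquad dz_i=\varpi w_i-\omega_i .$$
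Here the $w_i$ have degree $2$, the other generators have degree $1$, and $dx=dy=dw=0$.

**Lemma 4.5.** *The dg $\mathcal R$-algebra $\prod_{\mathcal U}C^*(\Gamma_p;\mathbb Z_p)$ is quasi-isomorphic to $\mathcal A$.*

*Proof.* For a sequence of spaces $X=(X_p)$, the dg algebra $\prod_{\mathcal U}C^*(X_p;\mathbb Z_p)$ comes from a cosimplicial commutative $\mathcal R$-algebra. Since $\mathbb Q\subseteq\mathcal R$, the Thom–Sullivan construction replaces it, naturally in $X$, by a quasi-isomorphic commutative dg $\mathcal R$-algebra $A(X)$ [HS87].

Let $X_p$ be the principal $\mathbb T^m$-bundle over $X_0=\mathbb T^r\times(\mathbb{CP}^\infty)^m$ with Chern classes $pw_i-\omega_i$. It is the pullback of the fibration
$$B(\mathbb Z/p)^m\to B\mathbb T^m\xrightarrow{\,p\,}B\mathbb T^m$$
along $(\omega_i)_i\colon\mathbb T^r\to B\mathbb T^m$, up to homotopy. Hence $X_p$ is a $K(\Gamma_p,1)$.

The cohomology of $A(X_0)$ is the free graded-commutative algebra $\Lambda_{\mathcal R}(x,y)\otimes\mathcal R[w]$. Choosing cocycles for the generators gives a quasi-isomorphism from this algebra to $A(X_0)$.

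Now build $X_p$ as a tower of $m$ circle bundles. At the $i$-th stage, represent the Thom class by the cocycle $\varpi w_i-\omega_i$ together with a primitive $z_i$ of its pullback. By the Thom isomorphism and the five lemma, adjoining $z_i$ extends the quasi-isomorphism to that stage. After $m$ stages we obtain a quasi-isomorphism $\mathcal A\to A(X)$. ∎

### 4.4. The lower bound

> The equivariant cochains of a free action form a finite free module over $\mathcal A$. Its differential must make long jumps, and commutative algebra requires at least $m$ of them.

We use the following form of Carlsson's theorem.

**Theorem 4.6** (Class inequality, [ABI07]). *Let $S$ be a noetherian commutative algebra over a field, and let $K$ be an $S$-module with an endomorphism $D$ of square zero and non-zero homology. Suppose that there is a filtration $0=K_{-1}\subseteq K_0\subseteq\dots\subseteq K_l=K$ with finitely generated free quotients and with $DK_t\subseteq K_{t-1}$. Then $l\ge\operatorname{height}\operatorname{Ann}_SH(K)$.*

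**Proposition 4.7.** *If $G_p$ acts freely on a non-empty compact topological $n$-manifold $M$ for infinitely many primes $p$, then $n\ge m(2s+1)$.*

*Proof.* The group $H^*(M;\mathbb Z)$ is finitely generated. After discarding finitely many primes, we may assume that $H^*(M;\mathbb Z_p)$ is free and that $G_p$ acts trivially on it. Take $\mathcal U$ on the remaining primes. Put $H=H^*(M;\mathbb Z)\otimes\mathcal R$, a free $\mathcal R$-module of some rank $b$.

*Step 1: the module.* The group $\Gamma_p$ acts freely and properly on $M\times\mathbb R^r$. The quotient $Y_p$ is a manifold of dimension $n+r$, and its cohomology is computed by the dg $C^*(\Gamma_p;\mathbb Z_p)$-module $C^*(\Gamma_p;C^*(M;\mathbb Z_p))$.

The canonical truncations of $C^*(M;\mathbb Z_p)$ filter this module. The successive quotients are quasi-isomorphic to $C^*(\Gamma_p;\mathbb Z_p)\otimes H^i(M;\mathbb Z_p)[-i]$.

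Take ultraproducts. Quasi-isomorphic dg algebras have equivalent derived categories, so Lemma 4.5 turns the result into an iterated extension of free $\mathcal A$-modules. That is, we obtain a dg $\mathcal A$-module
$$K=(\mathcal A\otimes H,D),\qquad D(1\otimes H^i)\subseteq\mathcal A\otimes H^{<i},\qquad H^*(K)=\prod_{\mathcal U}H^*(Y_p;\mathbb Z_p).$$
Choose a homogeneous basis of $H$. The matrix entries of $D$ from $H^i$ to $H^{i'}$ then have degree $i+1-i'\ge2$.

*Step 2: inverting $\varpi$.* Let $\mathcal K$ be the fraction field of $\mathcal R$. Since $G_p$ is finite, $C^*(M;\mathbb Q_p)$ is equivariantly quasi-isomorphic to its cohomology. Also $H^*(\Gamma_p;\mathbb Q_p)=H^*(\mathbb Z^r;\mathbb Q_p)$. Hence $H^*(Y_p;\mathbb Q_p)$ has dimension $2^rb$, and so does $H^*(K)\otimes\mathcal K$.

The algebra $\mathcal A\otimes\mathcal K$ is a Koszul complex on the polynomial generators $\varpi w_i-\omega_i$. So the map
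$$\epsilon\colon\mathcal A\otimes\mathcal K\to\Lambda_{\mathcal K}(x,y),\qquad z_i\mapsto0,\quad w_i\mapsto\omega_i/\varpi,$$
is a quasi-isomorphism.

Base change along $\epsilon$ turns $K\otimes\mathcal K$ into a complex of total dimension $2^rb$ whose cohomology also has dimension $2^rb$. Its differential must vanish. Thus $\epsilon$ kills every matrix entry of $D$.

*Step 3: reducing modulo $\varpi$.* Let $S=\kappa[w_1,\dots,w_m]$ with zero differential. Consider the dg algebra map $\mathcal A\to S$ that kills $\varpi$ and all generators of degree $1$. It kills all entries of odd degree.

Let $a$ be an entry of degree $2j$, with $j\le s$. Write $a=f(w)+a'$, where each monomial of $a'$ involves a generator of degree $1$. These monomials have degree less than $j$ in $w$. Hence, in $\Lambda_{\mathcal R}(x,y)$,
$$0=\varpi^j\epsilon(a)\equiv f(\omega)\pmod\varpi .$$
By Lemma 4.4, $f\equiv0\pmod\varpi$.

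So only entries of degree at least $2s+2$ survive in $\bar K=S\otimes_{\mathcal A}K$. Its differential $\bar D$ therefore satisfies
$$\bar D(S\otimes H^i)\subseteq S\otimes H^{\le i-(2s+1)}.\tag{4.1}$$

*Step 4: counting.* The cohomology of $K$ vanishes above degree $n+r$, so $K[w_i^{-1}]$ is acyclic for each $i$. It is a finite iterated extension of free $\mathcal A[w_i^{-1}]$-modules, and is therefore contractible. By base change, $\bar K[w_i^{-1}]$ is acyclic too.

Thus the finitely generated $S$-module $H(\bar K)$ is killed by a power of each $w_i$. It is non-zero, because $1\otimes H^0$ consists of cycles while all boundaries lie in $(w_1,\dots,w_m)\bar K$. Its annihilator therefore has height $m$.

By (4.1), the submodules $S\otimes H^{<(t+1)(2s+1)}$ form a filtration as in Theorem 4.6, with $l=\lfloor n/(2s+1)\rfloor$. Hence $l\ge m$. ∎

### 4.5. Proof of Theorem 1.8

(1) Let $G\in\mathcal N_r$. Choose characters $\chi_1,\dots,\chi_r$ of $G'$ with trivial common kernel, and let $L_1,\dots,L_r$ be the corresponding bundles from Lemma 4.1. Put
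$$P=S(L_1^{\oplus u})\times_{\mathbb T^r}\dots\times_{\mathbb T^r}S(L_r^{\oplus u}).$$
An element of $G\setminus G'$ moves every point of the base. A non-trivial element of $G'$ acts by a non-trivial scalar on one of the sphere bundles. So $G$ acts freely on $P$.

By Lemma 4.2, $P$ is homotopy equivalent to $Q=\mathbb T^r\times(S^{2u-1})^r$. Both have dimension $2ur$. Lemma 4.3 now gives a smooth free action on $Q\times S^{2ur}=M_r$.

(2) Choose $s$ with $r/2<2s+1\le r/2+2$, and put $m=r+1-2s$. Then $s,m\ge1$ and $r=2s+m-1$. Both $m$ and $2s+1$ lie in the interval $[r/2,\,r/2+2]$, and their sum is $r+2$. The groups $G_p$ belong to $\mathcal N_r$, so Proposition 4.7 gives
$$\dim M\ge m(2s+1)\ge\frac r2\Big(\frac r2+2\Big)=\frac{r^2}4+r.\qquad∎$$
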